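\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Db}{\overline{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Fichera's problem at transition points]{Continuity and optimal H\"older regularity for Fichera's problem at transition points}
\author{Claude}
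\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Fichera's boundary value problem for second order operators with nonnegative characteristic form, at the points where the part of the boundary carrying the data meets the remaining part. The classical regularity theory excludes such points. For sums of squares with drift, we give a criterion that distinguishes H\"older continuity from discontinuity. It is necessary and sufficient wherever the Fichera function is nonzero and, on characteristic portions of the boundary, wherever its weighted order of vanishing is odd or equal to two. For general operators whose Fichera function changes sign to odd order $k$, transversally to the diffusion, we prove that the optimal H\"older exponent is $\frac1{2k+4}$ and obtain a global estimate with this exponent.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
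Let $D\subset\R^N$ be a bounded domain with smooth boundary. We consider the degenerate elliptic equation
\begin{align}\label{eq}
cu-\LL u=F\quad\text{in }D,\qquad \LL:=a:\nabla^2+b\cdot\nabla,
\end{align}
where $c>0$ is a constant and the coefficients satisfy
\begin{align}\label{coef}
a,b\in C_b^\infty(\R^N),\qquad a=a^T\ge0\quad\text{on }\R^N.
\end{align}
Fix $d\in C_b^\infty(\R^N)$ with $d>0$ in $D$, $d<0$ outside $\Db$, and $\nabla d\ne0$ on $\partial D$. The \emph{Fichera function} $\fb:=(b-\dv a)\cdot\nabla d$ divides $\partial D$ into four sets:
\begin{align*}
\Sigma_3&:=\{a\nabla d\cdot\nabla d>0\}, &
\Sigma_2&:=\{a\nabla d\cdot\nabla d=0,\ \fb<0\},\\
\Sigma_1&:=\{a\nabla d\cdot\nabla d=0,\ \fb>0\}, &
\Sigma_0&:=\{a\nabla d\cdot\nabla d=0,\ \fb=0\}.
\end{align*}
Fichera's problem consists of \eqref{eq} and the condition
\begin{align}\label{bc}
u=g\quad\text{on }\Sigma_2\cup\Sigma_3.
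\end{align}
We take $F,g\in C_c^\infty(\R^N)$ throughout. Let $S$ be the closure of $\Sigma_2\cup\Sigma_3$. The points of $S\setminus(\Sigma_2\cup\Sigma_3)$ are the \emph{transition points}. A boundary point is \emph{totally characteristic} if it has a neighbourhood disjoint from $\Sigma_3$.

We work with the generalized solution of \cite{Fr,SV}. If $Z_t$ is the diffusion generated by $\LL$ and $\tau:=\inf\{t\ge0:Z_t\notin\Db\}$, this solution is
\begin{align}\label{sol}
u(z):=\E_z\Big[e^{-c\tau}g(Z_\tau)+\int_0^\tau e^{-ct}F(Z_t)\dd t\Big],\qquad z\in\Db.
\end{align}
It solves \eqref{eq} in the sense of distributions, and it agrees with any $C^2(\Db)$ solution of \eqref{eq} and \eqref{bc}. We denote by $w$ the solution with $F=1$ on $\Db$ and $g=0$. It controls all the others, because $|u-g|\le Cw$. A point $p\in\partial D$ is \emph{regular} if $w(p)=0$, in which case every solution attains its datum continuously at $p$. We call $p$ \emph{H\"older regular} if $w(z)\le C|z-p|^\theta$ on $\Db$ for some $C,\theta>0$.

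\subsection{Main results}
We ask which transition points are regular, and what modulus of continuity solutions have there. For the first question we assume that
\begin{align}\label{hor}
\LL=\tfrac12\big(X_1^2+\dots+X_m^2\big)+X_0
\end{align}
with vector fields of class $C_b^\infty$. No bracket condition is imposed.

A word $I=(i_1,\dots,i_l)$ in the letters $0,\dots,m$ has \emph{weight} $\|I\|:=l+\#\{j:i_j=0\}$. Given a smooth path $h=(h^1,\dots,h^m)$ with $h(0)=0$, we put $h^0(t):=t$ and
\begin{align*}
X_I:=X_{i_1}\cdots X_{i_l},\qquad
J_I[h](t):=\int_{0<t_1<\dots<t_l<t}\dd h^{i_1}(t_1)\cdots\dd h^{i_l}(t_l).
\end{align*}
The empty word has weight $0$, and $J_\emptyset=1$. A \emph{form of weight $\ell$} is a linear combination of the $J_I$ with $\|I\|=\ell$. The \emph{order} of a function $\phi$ at $p$ is the least weight $\ell$ of a word with $X_I\phi(p)\neq0$, and its \emph{leading form} is $\sum_{\|I\|=\ell}X_I\phi(p)J_I$. By the order of a boundary point we mean the order of $d$ at that point.

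\begin{theorem}[Criterion at points of finite order]\label{thm-crit}
Assume \eqref{hor}. Let $p\in\partial D$ have finite order $\ell$, and let $P$ be the leading form of $d$ at $p$.
\begin{enumerate}
\item\label{crit1} If $P[h](1)<0$ for some $h$, then $p$ is H\"older regular.
\item\label{crit2} Suppose that there is a nonzero form $G$ of weight $\ell-2$ such that
\begin{align*}
G[h](1)\ge0\quad\text{and}\quad P[h](1)\ge\int_0^1G[h](t)\dd t\qquad\text{for all }h.
\end{align*}
Then $p$ is irregular. If in addition $p\in S$, then $w|_D$ has no limit at $p$.
\end{enumerate}
\end{theorem}

In the following situations the two alternatives are exhaustive and can be read off from a few derivatives.

\begin{theorem}[Classification]\label{thm-class}
Assume \eqref{hor} and let $p\in\partial D$. In each case below, $p$ is H\"older regular unless it is stated to be irregular, and Theorem~\ref{thm-crit}\,\ref{crit2} applies at the irregular points.
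\begin{enumerate}
\item\label{cl1} Points of odd order are H\"older regular. They include $\Sigma_3$ and the totally characteristic points at which $\fb=0$ and $X_i\fb\ne0$ for some $i\ge1$.
\item\label{cl2} Let $p\in\Sigma_1\cup\Sigma_2$. Then $p$ is irregular if and only if $p\in\Sigma_1$ and the matrix $(X_iX_jd(p))_{i,j\ge1}$ is symmetric and positive semidefinite.
\item\label{cl3} Let $p$ be totally characteristic, with $\fb=X_1\fb=\dots=X_m\fb=0$ at $p$. Suppose that $X_0\fb(p)$ and $M:=(X_iX_j\fb(p))_{i,j\ge1}$ are not both zero. Then $p$ is irregular if and only if $X_0\fb(p)\ge0$ and $M$ is symmetric and positive semidefinite.
\item\label{cl4} Let $p$ be totally characteristic, and let $X_1(p),\dots,X_m(p)$ span $T_p\partial D$. Suppose that $\fb|_{\partial D}$ is not flat at $p$. Then $p$ is irregular if and only if the first nonzero Taylor polynomial of $\fb|_{\partial D}$ at $p$ is nonnegative.
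\end{enumerate}
\end{theorem}

For the second question, \eqref{coef} is enough. Let $k\geq1$ be odd. We say that a totally characteristic point $p$ is a \emph{transversal transition of degree $k$} if there are smooth functions $\mu>0$ and $y$ near $p$ such that
\begin{align}\label{trans}
\fb=\mu\,y^k\ \text{ on }\partial D,\qquad y(p)=0,\qquad a\nabla y\cdot\nabla y\,(p)>0.
\end{align}
For $k=1$ this says that $\fb(p)=0$ and $a\nabla\fb\cdot\nabla\fb\,(p)>0$.

\begin{theorem}[Optimal exponent]\label{thm-opt}
Let $p$ be a transversal transition of degree $k$. There is a constant $C$ such that, in a neighbourhood of $p$ in $\Db$,
\begin{align*}
w\le C\big(d^{\frac1{2k+4}}+y_+^{\frac12}\big),\qquad\text{and}\qquad
w\ge C^{-1}\big(d^{\frac1{2k+4}}+y^{\frac12}\big)\quad\text{where }y\ge0.
\end{align*}
\end{theorem}

These local results lead to regularity on the whole of $\Db$.

\begin{theorem}[Global regularity]\label{thm-glob}
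Let $u$ be given by \eqref{sol}.
\begin{enumerate}
\item\label{gl1} If every point of $S$ is regular, then $u\in C(\Db)$.
\item\label{gl2} Suppose that every point of $S$ belongs to $\Sigma_3$, or is a totally characteristic point of $\Sigma_2$, or is a transversal transition of degree at most $k$. Suppose also that either $c-\LL$ is hypoelliptic near $\Db$, or $c$ exceeds a constant depending only on $\LL$. Then
\begin{align*}
u\in C^{\frac1{2k+4}}(\Db).
\end{align*}
If a transition of degree $k$ occurs, then $w\notin C^\theta(\Db)$ for every $\theta>\frac1{2k+4}$.
\end{enumerate}
\end{theorem}

Whenever Theorem~\ref{thm-class} covers all the transition points, it thus gives a necessary and sufficient condition for Fichera's problem to have continuous solutions for all data.

\subsection{Background and comments}
\subsubsection{Equations with nonnegative characteristic form}
Fichera \cite{Fi} formulated the problem and constructed weak solutions. Ole\u{\i}nik (see \cite{OR}) and Kohn and Nirenberg \cite{KN} proved smoothness for large $c$, under hypotheses that separate $\Sigma_2\cup\Sigma_3$ from the rest of the boundary. Transition points are then absent. Stroock and Varadhan \cite{SV} showed that the set of regular points lies between $\Sigma_2\cup\Sigma_3$ and $S$, which leaves precisely the transition points undecided.

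Part~\ref{gl1} of Theorem~\ref{thm-glob} belongs to this classical theory, and we include its short proof for completeness. The coupling argument by which we pass from boundary estimates to global ones goes back to Freidlin \cite{Fr}.

\subsubsection{Regular points of hypoelliptic operators}
Sufficient conditions for regularity of exterior cone type are well known; see Manfredini \cite{Ma} for Kolmogorov operators. Carfagnini, F\"oldes and Herzog \cite{CFH} derive conditions of this kind from a functional law of the iterated logarithm. Part~\ref{crit1} of Theorem~\ref{thm-crit} is in the same spirit. For generalized Kolmogorov equations, which have an explicit fundamental solution, Garofalo \cite{Ga} recently proved a Wiener criterion.

Our contribution to this question is the converse statement, Theorem~\ref{thm-crit}\,\ref{crit2}, and the resulting classification for variable coefficients. We combine the stochastic Taylor expansion with the anti-concentration inequality of Carbery and Wright \cite{CW}, which shows that the higher order terms cannot push the diffusion out of the domain in small time.

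\subsubsection{Kinetic equations}
The grazing set of a kinetic Fokker--Planck equation consists of transversal transitions of degree one. H\"older continuity there was proved by Hwang, Jang and Vel\'azquez \cite{HJV} in one dimension and by Silvestre \cite{Si} for rough coefficients. The optimal exponent, which is $\frac16$ in the normal direction, was obtained by Zhu \cite{Zhu}; Kim and Weidner \cite{KW} give finer information. These results allow less regular coefficients than ours, but they are specific to the kinetic operator.

As in \cite{Zhu}, our barrier is built on a homogeneous solution expressed through Tricomi's function. For $k=1$ this solution appears in \cite{GJW,HJV}, and the exponent of the model operator for general $k$ corresponds to a persistence exponent computed by Isozaki and Kotani \cite{IK}. We add a corrector that turns it into a strict supersolution or subsolution. This absorbs all the other terms of $\LL$, so that the proof of Theorem~\ref{thm-opt} needs no interior estimates and applies to operators that are not hypoelliptic.

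\subsubsection{Examples}
On the annulus $1<r<2$, the operator $\partial_\vartheta^2+\sin^k\!\vartheta\,\partial_r$ with $k$ odd is hypoelliptic by H\"ormander's theorem \cite{Ho}. Theorem~\ref{thm-glob}\,\ref{gl2} applies to it for every $c>0$.

In the remaining examples, $D$ is locally $\{x>0\}$. For the Kolmogorov chain $\frac12\partial_v^2+v\partial_y+y\partial_x$, the transition set is $\{x=y=0\}$. Its points are H\"older regular when $v\le0$, while $w$ is discontinuous at those with $v>0$. For $\frac12\Delta_y+(y_1^2-y_2^4)\partial_x$, the function $w$ is discontinuous at the origin, although the Fichera function changes sign there.

\subsubsection{Further remarks}
We do not classify every point of $\Sigma_0$, and the leading form alone cannot do so. Consider
\begin{align*}
\tfrac12\partial_v^2+\partial_s+v\partial_y+(2yv\pm s^3)\partial_x .
\end{align*}
For both signs the origin has order $6$, with $P[h](t)=(\int_0^th)^2$. Along the diffusion started there, $x=(\int_0^tW)^2\pm t^4/4$, where $W$ is a Brownian motion. Since $\int_0^tW$ vanishes at arbitrarily small positive times, the origin is regular for the minus sign and irregular for the plus sign. We also leave open the optimal exponent at regular transition points that are not transversal.

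\subsection{Organization of the paper}
Section~\ref{sec-pre} collects the basic properties of \eqref{sol} and the facts on iterated integrals that we use. Theorems~\ref{thm-crit} and~\ref{thm-class} are proved in Section~\ref{sec-finite}, and Theorems~\ref{thm-opt} and~\ref{thm-glob} in Section~\ref{sec-trans}. The appendix verifies that \eqref{sol} is a distributional solution.

\section{Preliminaries}\label{sec-pre}
\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item $C_b^\infty$ consists of the smooth functions whose derivatives of all orders, including order zero, are bounded.
\item $B_r(p)$ is the open Euclidean ball, and $t_\pm:=\max\{\pm t,0\}$.
\item $A\lesssim B$ means $A\le CB$, where $C$ may depend on $\LL,D,c,F,g$ and the boundary point under study, but not on the starting point of the diffusion or on small parameters.
\item The matrix $\sigma:=(2a)^{1/2}$ is Lipschitz under \eqref{coef}; see \cite{Fr}. We realize $Z$ as the solution of $\mathrm{d}Z=b(Z)\dd t+\sigma(Z)\dd W$. Under \eqref{hor} we use instead the Stratonovich equation $\mathrm{d}Z=X_0(Z)\dd t+\sum_{i\ge1}X_i(Z)\circ\mathrm{d}W^i$, whose solution has the same law.
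\end{itemize}

\subsection{The generalized solution}
It\^o's formula gives
\begin{align}\label{reduce}
u(z)-g(z)=\E_z\int_0^\tau e^{-ct}(F+\LL g-cg)(Z_t)\dd t,\qquad\text{so that}\qquad|u-g|\lesssim w.
\end{align}
By the strong Markov property, $w(Z_\tau)=0$ almost surely on $\{\tau<\infty\}$, and for every stopping time $\varsigma\le\tau$,
\begin{align}\label{markov}
u(z)=\E_z\Big[e^{-c\varsigma}u(Z_\varsigma)+\int_0^\varsigma e^{-ct}F(Z_t)\dd t\Big].
\end{align}
Since the complement of $\Db$ is open, $\tau$ is an upper semicontinuous function of the path. The paths depend continuously in probability on their starting point, so $w$ is upper semicontinuous on $\Db$. In particular, $w(z)\to0$ as $z$ tends to a regular point.

\begin{lemma}\label{lem-char}
Near a totally characteristic point, we have
\begin{align}\label{char}
a\nabla d\cdot\nabla d=O(d^2),\qquad a\nabla d=O(|d|),\qquad \LL d=\fb\ \text{ on }\partial D.
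\end{align}
Moreover, for every starting point in $\Db$, we have $Z_\tau\in S$ almost surely on $\{\tau<\infty\}$.
\end{lemma}

\begin{proof}
The function $a\nabla d\cdot\nabla d$ is nonnegative on both sides of $\partial D$ and vanishes on $\partial D$. This gives the first bound. It also shows that $a\nabla d=0$ on $\partial D$, so $a\nabla d=d\,V$ for a smooth field $V$, and $V\cdot\nabla d=O(|d|)$. Hence $\LL d-\fb=\dv(d\,V)$ vanishes on $\partial D$.

A point of $\partial D\setminus S$ is totally characteristic, and $\fb\ge0$ on the boundary near it. In a small ball $B$ around this point we therefore have $\LL d\ge-C|d|$, and
\begin{align*}
\LL(d_-^3)=-3d_-^2\,\LL d+6d_-\,a\nabla d\cdot\nabla d\le Cd_-^3.
\end{align*}
By Gr\"onwall's lemma, a path started in $\Db\cap B$ stays in $\Db$ until it leaves $B$. We cover $\partial D\setminus S$ by countably many such balls and apply the Markov property at rational times.
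\end{proof}

\begin{lemma}\label{lem-bar}
Let $p\in\partial D$, and let $\Psi\geq0$ be of class $C^2$ on $\Db\cap\overline{B_{2r}(p)}$, with $\LL\Psi\le-1$ there. Then $w\le C\Psi$ on $\Db\cap B_r(p)$, where $C$ depends only on $\LL,c,r$.
\end{lemma}

\begin{proof}
Fix $z_0\in\Db\cap B_r(p)$. For large $K$, the function $\Phi(z):=K\Psi(z)+|z-z_0|^2$ satisfies $\LL\Phi\le-1$. Let $\varsigma$ be the minimum of $\tau$ and the exit time from $B_{2r}(p)$. Dynkin's formula gives
\begin{align*}
\E_{z_0}\varsigma+r^2\,\PP_{z_0}(\varsigma<\tau)\le K\Psi(z_0).
\end{align*}
On the other hand, $w(z_0)\le\E_{z_0}\varsigma+c^{-1}\PP_{z_0}(\varsigma<\tau)$ by \eqref{markov}.
\end{proof}

\subsection{Iterated integrals}\label{ss-iter}
Assume \eqref{hor}, and let $J_I[W]$ be the iterated Stratonovich integrals of $(t,W_t)$. A form $G$ of weight $\ell$ has the scaling property
\begin{align*}
G[h](\ve^2t)=\ve^\ell\,G[h_\ve](t),\qquad h_\ve(t):=\ve^{-1}h(\ve^2t).
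\end{align*}
The same holds for $W$, and $W_\ve$ is again a Brownian motion. The primitive $\int_0^tG$ is a form of weight $\ell+2$. We use four standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Stochastic Taylor formula} \cite{BA,KP}. For $\phi\in C_b^\infty$ and $\ell\geq0$, uniformly in $z$ and $\ve\le1$,
\begin{align*}
\E_z\sup_{t\le\ve^2}\Big|\phi(Z_t)-\sum_{\|I\|\le\ell}X_I\phi(z)J_I[W](t)\Big|^2\lesssim\ve^{2\ell+2}.
\end{align*}
\item\label{F2} \emph{Support theorem} \cite{SVs,FV}. The support of the law of $(J_I[W](1))_{\|I\|\le\ell}$ is the closure of the set of all vectors $(J_I[h](1))_{\|I\|\le\ell}$.
\item\label{F3} \emph{Anti-concentration} \cite{CW,NP}. If $A$ is a nonzero element of the sum of the Wiener chaoses of orders $0,\dots,\ell$, where $\ell\ge1$, then $\PP(|A|\le\delta)\le C_A\delta^{1/\ell}$ for all $\delta>0$.
\item\label{F4} \emph{Linear independence.} If a form $G$ has a nonzero coefficient, then $G[h](1)\ne0$ for some $h$.
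\end{enumerate}
To see \ref{F4}, suppose that $G[h](1)=0$ for all $h$. By scaling, $G[h]\equiv0$. Differentiation gives $\sum_{i=0}^mG^i[h](t)\,\dot h^i(t)=0$, where $G^i$ collects the words ending in $i$, with that letter removed. We can prescribe $\dot h^1(t),\dots,\dot h^m(t)$ while changing the $G^i[h](t)$ arbitrarily little. Hence each $G^i[h]$ vanishes, and we conclude by induction on the weight.

\section{Points of finite order}\label{sec-finite}
This section contains the proofs of Theorems~\ref{thm-crit} and~\ref{thm-class}. We assume \eqref{hor} and fix a boundary point $p$ of finite order $\ell\ge1$. The leading form of $d$ at $p$ is denoted by $P$.

\subsection{Decay near regular points}
We first show that a negative value of $P$ makes $w$ decrease by a fixed factor from one scale to the next.

\begin{proposition}\label{prop-reg}
If $P[h](1)<0$ for some $h$, then $p$ is H\"older regular.
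\end{proposition}

\begin{proof}
Consider the continuous gauge
\begin{align*}
\mathcal N(z):=|z-p|+\sum_{\|I\|<\ell}|X_Id(z)|^{\frac1{\ell-\|I\|}}.
\end{align*}
All the functions $X_Id$ in this sum vanish at $p$, so $\mathcal N(z)\lesssim|z-p|^{1/\ell}$ on $\Db$. By \ref{F2}, there is $\kappa>0$ such that $\PP(P[W](1)<-\kappa)\ge3\kappa$.

Let $\eta,\ve\in(0,1]$, and start the diffusion at $z\in\Db$ with $\mathcal N(z)\le\eta\ve$. Then $|X_Id(z)|\le\eta\ve^{\ell-\|I\|}$ for $\|I\|<\ell$, and $X_Id(z)=X_Id(p)+O(\ve)$ for $\|I\|=\ell$. By \ref{F1} and scaling,
\begin{align*}
\big\|\ve^{-\ell}d(Z_{\ve^2})-P[W_\ve](1)\big\|_{L^2}\lesssim\eta+\ve.
\end{align*}
Fix $\eta$ and $\ve_0$ small enough that, for $\ve\le\ve_0$, this implies
\begin{align*}
\PP_z(\tau\le\ve^2)\ge\PP_z\big(d(Z_{\ve^2})<0\big)\ge2\kappa.
\end{align*}

Next, for $\|I\|<\ell$, apply \ref{F1} to $X_Id$ up to weight $\ell-\|I\|-1$. We obtain
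\begin{align*}
\Big\|\sup_{t\le\ve^2}|X_Id(Z_t)|\Big\|_{L^2}\lesssim\ve^{\ell-\|I\|},\qquad\text{and also}\qquad
\Big\|\sup_{t\le\ve^2}|Z_t-p|\Big\|_{L^2}\lesssim\ve.
\end{align*}
Thus there is $K>1$ such that $\mathcal N(Z_t)$ reaches $K\ve$ by time $\ve^2$ with probability at most $\kappa$. Let $\varsigma$ be the minimum of $\ve^2$ and the first time at which it does so. Then $\PP_z(\tau\le\varsigma)\ge\kappa$.

Put $\omega(r):=\sup\{w(z):z\in\Db,\ \mathcal N(z)\le r\}$. Formula \eqref{markov}, applied at $\varsigma\wedge\tau$, yields
\begin{align*}
\omega(\eta\ve)\le\ve^2+(1-\kappa)\,\omega(K\ve),\qquad 0<\ve\le\ve_0.
\end{align*}
Since $\omega\le1/c$, iteration gives $\omega(r)\lesssim r^\theta$ for some $\theta>0$.
\end{proof}

\subsection{Irregular points}
In the opposite situation, the probability of meeting the boundary is summable over dyadic time intervals.

\begin{proposition}\label{prop-irr}
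Under the hypothesis of Theorem~\ref{thm-crit}\,\ref{crit2}, we have
\begin{align*}
\limsup_{D\ni z\to p}w(z)\ge w(p)>0.
\end{align*}
\end{proposition}

\begin{proof}
The two hypotheses are linear inequalities in the variables $J_I[h](1)$. By \ref{F2}, scaling and continuity, almost surely
\begin{align*}
G[W](t)\ge0\quad\text{and}\quad P[W](t)\ge\int_0^tG[W](s)\dd s\qquad\text{for all }t\ge0.
\end{align*}
The law of $A_\ve:=\ve^{-\ell}\int_0^{\ve^2}G[W](s)\dd s\ge0$ does not depend on $\ve$. By \ref{F4} there is a path with $G[h](1)>0$. Since $G[h]\ge0$ on $[0,1]$ by scaling, its integral is positive. Thus $A_1$ is nonzero by \ref{F2}, and \ref{F3} gives
\begin{align*}
\PP(A_\ve\le\ve^{1/2})\lesssim\ve^{1/(2\ell)}.
\end{align*}

Start the diffusion at $p$. For $\ve\le\frac12$ and all $t\in[\ve^2,4\ve^2]$, \ref{F1} gives
\begin{align*}
d(Z_t)\ge P[W](t)-R_\ve\ge\ve^\ell A_\ve-R_\ve,\qquad \|R_\ve\|_{L^2}\lesssim\ve^{\ell+1},
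\end{align*}
where $R_\ve$ is the supremum of the remainder on $[0,4\ve^2]$. Consequently,
\begin{align*}
\PP_p\big(d(Z_t)\le0\text{ for some }t\in[\ve^2,4\ve^2]\big)
\le\PP(A_\ve\le\ve^{1/2})+\PP(R_\ve\ge\ve^{\ell+1/2})\lesssim\ve^{1/(2\ell)}.
\end{align*}
The right-hand side is summable over $\ve=2^{-j}$. By the Borel--Cantelli lemma, almost surely $Z_t\in D$ for all sufficiently small $t>0$. In particular, $w(p)>0$.

Finally, \eqref{markov} gives $w(p)\le t+\E_p[w(Z_t);\,t<\tau]$. As $t\to0$, the point $Z_t$ tends to $p$ from within $D$, so Fatou's lemma gives the remaining inequality.
\end{proof}

\subsection{Classification}
The points outside $\Sigma_3$ are those at which $X_id=0$ for all $i\ge1$. At such points,
\begin{align*}
\fb=X_0d-\tfrac12\sum_{i\ge1}(\dv X_i)X_id=X_0d.
\end{align*}
On a characteristic portion of the boundary, this lets us compute $P$ from the Fichera function.

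\begin{lemma}\label{lem-red}
Let $p$ be totally characteristic, and let $\tilde\fb$ be any smooth extension of $\fb|_{\partial D}$. If $\tilde\fb$ has finite order $j$ at $p$, with leading form $G$, then $p$ has order $j+2$ and $P=\int_0^tG$.
\end{lemma}

\begin{proof}
Near $p$ there are smooth functions $c_0,\dots,c_m$ such that
\begin{align*}
X_0d=\tilde\fb+c_0d,\qquad X_id=c_id\quad(i\ge1).
\end{align*}
Write a nonempty word as $I=(I',i)$. By Leibniz's rule, $X_{I'}(c_id)(p)$ is a linear combination of the numbers $X_{I''}d(p)$ with $\|I''\|<\|I\|$. Induction on the weight now shows that $X_Id(p)=0$ for $\|I\|<j+2$. It also shows that, for $\|I\|=j+2$, the number $X_Id(p)$ equals $X_{I'}\tilde\fb(p)$ if $i=0$, and vanishes otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
\ref{cl1} A word of odd weight has an odd number of nonzero letters. Hence $P[-h]=-P[h]$, and Proposition~\ref{prop-reg} applies by \ref{F4}. Points of $\Sigma_3$ have order $1$. The other points mentioned have order $3$, by Lemma~\ref{lem-red}.

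\ref{cl2} For an $m\times m$ matrix $M$, let
\begin{align*}
Q_M[h](t):=\sum_{i,j\ge1}M_{ij}\int_0^th^i\dd h^j.
\end{align*}
If $M$ is symmetric and positive semidefinite, then $Q_M[h]=\frac12Mh\cdot h\ge0$. Otherwise $Q_M[h](1)<0$ for some $h$. Indeed, we take a straight path if the symmetric part of $M$ has a negative eigenvalue, and a suitably oriented closed loop if the antisymmetric part is nonzero. Multiplying $h$ by a large constant, we can make $Q_M[h](1)$ as negative as we wish.

Now $p$ has order $2$, and $P=\fb(p)t+Q_M$ with $M_{ij}=X_iX_jd(p)$. If $\fb(p)<0$, Proposition~\ref{prop-reg} applies with $h=0$. If $M$ is not symmetric positive semidefinite, it applies with the path just found. In the remaining case, Proposition~\ref{prop-irr} applies with the constant form $G=\fb(p)$.

\ref{cl3} By Lemma~\ref{lem-red}, $P=\int_0^tG$ with $G=X_0\fb(p)\,t+Q_M\ne0$. If $X_0\fb(p)\ge0$ and $M$ is symmetric positive semidefinite, then $G\ge0$ and Proposition~\ref{prop-irr} applies. If $X_0\fb(p)<0$, we take $h=0$ in Proposition~\ref{prop-reg}.

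Otherwise, choose $h$ with $Q_M[h](1)<-|X_0\fb(p)|$. Reparametrize it smoothly so that it is traversed during $[0,\delta]$ and is constant afterwards. The form $Q_M$ is invariant under reparametrization, so $P(1)$ tends to $\frac12X_0\fb(p)+Q_M[h](1)<0$ as $\delta\to0$. Proposition~\ref{prop-reg} applies again.

\ref{cl4} Flatten the boundary near $p$, and extend $\fb|_{\partial D}$ to a function $\tilde\fb$ that does not depend on the normal coordinate. Let $T$ be its first nonzero Taylor polynomial, of degree $j$. Then $X_I\tilde\fb(p)=0$ whenever $I$ has fewer than $j$ letters. A word with $j$ letters and weight $j$ contains no zero, and for such a word
\begin{align*}
X_I\tilde\fb(p)=\nabla^j\tilde\fb(p)\big(X_{i_1}(p),\dots,X_{i_j}(p)\big).
\end{align*}
This is symmetric in the letters, so the leading form of $\tilde\fb$ is
\begin{align*}
G[h](t)=T\Big(\sum_{i\ge1}h^i(t)X_i(p)\Big).
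\end{align*}
It is nonzero, because the $X_i(p)$ span $T_p\partial D$. If $T\ge0$, Proposition~\ref{prop-irr} applies. If not, we move quickly to a point where $T<0$ and stay there. This gives $P[h](1)<0$.
\end{proof}

Propositions~\ref{prop-reg} and~\ref{prop-irr} prove Theorem~\ref{thm-crit}, except for its last assertion. For that assertion, note that all points of $\Sigma_2\cup\Sigma_3$ are regular by Theorem~\ref{thm-class}. If $p\in S$, they accumulate at $p$, so $\liminf_{D\ni z\to p}w(z)=0$. By Proposition~\ref{prop-irr}, the upper limit is positive.

\section{Transversal transitions}\label{sec-trans}
We now prove Theorems~\ref{thm-opt} and~\ref{thm-glob}, assuming only \eqref{coef}.

\subsection{Barriers for the model operator}
Let $k\ge1$ be odd, and set $n:=k+2$ and $s:=\frac1{2n}$. On the half-plane $\HH:=\{(x,y):x\ge0\}$, consider
\begin{align*}
\MM:=\partial_y^2+y^k\partial_x,\qquad \rho:=x^{1/n}+|y|,\qquad \Gamma_-:=\{x=0,\ y\le0\}.
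\end{align*}
We say that $\Psi$ has \emph{degree $\gamma$} if it is smooth on $\HH\setminus\{0\}$ and $\Psi(\lambda^nx,\lambda y)=\lambda^\gamma\Psi(x,y)$ for all $\lambda>0$. In that case,
\begin{align}\label{symb}
|\partial_x^i\partial_y^j\Psi|\lesssim\rho^{\gamma-ni-j}.
\end{align}
Functions of positive degree are extended by zero at the origin.

\begin{lemma}\label{lem-psi}
There is a function $\psi$ of degree $\frac12$ such that $\MM\psi=0$, $\psi=0$ on $\Gamma_-$, and both $\psi$ and $\partial_y\psi$ are positive on $\HH\setminus\Gamma_-$. Moreover, $\psi^{3/2}$ has degree $\frac34$.
\end{lemma}

\begin{proof}
For $x>0$, write $\psi=x^s\Upsilon(\zeta)$ with $\zeta:=y^n/(n^2x)$. For $y\neq0$, the equation $\MM\psi=0$ becomes Kummer's equation
\begin{align*}
\zeta\Upsilon''+(1-2s-\zeta)\Upsilon'+s\Upsilon=0.
\end{align*}
Let $M$ and $U$ be the functions of Kummer and Tricomi \cite[Chapter 13]{NIST}. We choose the solutions
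\begin{align*}
\Upsilon(\zeta):=\begin{cases}U(-s,1-2s,\zeta),&\zeta>0,\\ s\,e^\zeta\,U(1-s,1-2s,-\zeta),&\zeta<0.\end{cases}
\end{align*}
Recall the identities, valid for $t>0$ and noninteger $\beta$,
\begin{align*}
U(\alpha,\beta,t)&=\frac{\Gamma(1-\beta)}{\Gamma(\alpha-\beta+1)}M(\alpha,\beta,t)
+\frac{\Gamma(\beta-1)}{\Gamma(\alpha)}\,t^{1-\beta}M(\alpha-\beta+1,2-\beta,t),\\
M(\alpha,\beta,-t)&=e^{-t}M(\beta-\alpha,\beta,t).
\end{align*}
They show that, for both signs of $y$,
\begin{align}\label{match}
\Upsilon=\frac{\Gamma(2s)}{\Gamma(s)}M(-s,1-2s,\zeta)
+\frac{\Gamma(-2s)}{\Gamma(-s)}\,\frac{y}{(n^2x)^{1/n}}\,M(s,1+2s,\zeta).
\end{align}
As $M$ is entire, $\psi$ is a smooth solution throughout $\{x>0\}$.

For $\alpha>0$ and $t>0$, we have
\begin{align}\label{intU}
t^\alpha U(\alpha,\beta,t)=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-r}r^{\alpha-1}\Big(1+\frac rt\Big)^{\beta-\alpha-1}\dd r.
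\end{align}
This is a positive smooth function of $1/t\in[0,\infty)$. Together with the formula $\partial_tU(\alpha,\beta,t)=-\alpha U(\alpha+1,\beta+1,t)$, it gives $\partial_y\psi>0$ for $x>0$ and $y\ne0$. At $y=0$, the same inequality follows from \eqref{match}, since $\Gamma(-2s)/\Gamma(-s)>0$. As $\psi>0$ for $y<0$, we conclude that $\psi>0$ on $\{x>0\}$.

Finally, \eqref{intU} and the identity $U(-s,1-2s,t)=t^{2s}U(s,1+2s,t)$ give
\begin{align*}
\psi=\begin{cases}y^{1/2}f_+(x/y^n),&y>0,\\
x\,|y|^{1/2-n}\exp\!\big(-|y|^n/(n^2x)\big)f_-(x/|y|^n),&y<0,\end{cases}
\end{align*}
where $f_\pm$ are positive and smooth on $[0,\infty)$. All the assertions on $\{x=0\}$ follow.
\end{proof}

A concave function of $\psi$ is a supersolution, but its strictness degenerates at $\Gamma_-$. There we use the transport term instead.

\begin{lemma}\label{lem-chi}
There are constants $K,\kappa>0$ and a function $\chi_0\ge0$ of degree $\frac34$, vanishing on $\Gamma_-\cup\{y\ge0\}$, such that $\chi_0\lesssim x^{3/(4n)}$ and
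\begin{align*}
\chi:=\chi_0-K\psi^{3/2}\qquad\text{satisfies}\qquad\MM\chi\le-\kappa\rho^{-5/4}\quad\text{on }\HH\setminus\{0\}.
\end{align*}
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty([0,1))$ with $\phi\ge0$ and $\phi=1$ near $0$. Set
\begin{align*}
\chi_0:=x\,|y|^{3/4-n}\phi(x/|y|^n)\quad\text{for }y<0,\qquad \chi_0:=0\quad\text{for }y\ge0.
\end{align*}
The stated bound holds because $x\le|y|^n$ on the support of $\chi_0$.

By homogeneity, it suffices to prove that $\MM\chi<0$ on the compact arc $\{\rho=1\}$. Since $k$ is odd, $\MM\chi_0(0,-1)=-1$. Thus $\MM\chi_0\le-\frac12$ in a neighbourhood of $(0,-1)$. On $\HH\setminus\Gamma_-$ we have
\begin{align*}
\MM(\psi^{3/2})=\tfrac34\psi^{-1/2}(\partial_y\psi)^2>0.
\end{align*}
This function is therefore nonnegative on the arc, and has a positive minimum on the part outside that neighbourhood. It remains to take $K$ large.
\end{proof}

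\subsection{The optimal exponent}
We transfer the two functions $\psi\pm\chi$ to a neighbourhood of the transition point.

\begin{proof}[Proof of Theorem~\ref{thm-opt}]
With $\mu,y$ as in \eqref{trans}, define near $p$
\begin{align*}
A:=a\nabla y\cdot\nabla y>0,\qquad x:=Ad/\mu.
\end{align*}
Then $x$ is comparable to $d$, and \eqref{char} gives
\begin{align*}
\LL x=Ay^k+O(|x|),\qquad a\nabla x\cdot\nabla x=O(x^2),\qquad a\nabla x\cdot\nabla y=O(|x|).
\end{align*}
Since $a\nabla d=0$ at $p$ and $A>0$, the tangential gradient of $y$ does not vanish at $p$. Hence $S$ coincides near $p$ with $\{x=0,\ y\le0\}$.

Let $\Psi$ have degree $\gamma$, and let $\eta\ge0$. The chain rule gives, in $\Db$,
\begin{align*}
\LL\big[\Psi(x+\eta,y)\big]=A\,\MM\Psi+O\big(x^2|\Psi_{xx}|+x|\Psi_{xy}|+x|\Psi_x|+|\Psi_y|\big),
\end{align*}
where the derivatives of $\Psi$ are evaluated at $(x+\eta,y)\ne0$. By \eqref{symb}, the error is $O(\rho^{\gamma-1})$ when $\rho=\rho(x+\eta,y)\le1$. Put $\Psi_\pm:=\psi\pm\chi$. By Lemmas~\ref{lem-psi} and~\ref{lem-chi},
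\begin{align}\label{strict}
\pm\LL\big[\Psi_\pm(x+\eta,y)\big]\le-\kappa A\rho^{-5/4}+C\rho^{-1/2}\le-1
\end{align}
on $\Db\cap\overline{B_{2r}(p)}$, wherever $\rho>0$, provided that $r$ and $\eta$ are small.

For the upper bound, note that $\Psi_+\ge\psi(1-K\psi^{1/2})\ge0$ for small $\rho$. When $\eta>0$, the function $\Psi_+(x+\eta,y)$ is smooth, so Lemma~\ref{lem-bar} applies with a constant independent of $\eta$. Letting $\eta\to0$, we obtain
\begin{align*}
w\lesssim\Psi_+\le\psi+\chi_0\qquad\text{on }\Db\cap B_r(p).
\end{align*}
For $y\le0$ we have $\psi(x,y)\le\psi(x,0)\lesssim x^s$ and $\chi_0\lesssim x^s$. For $y\ge0$ we have $\chi_0=0$ and $\psi\lesssim\rho^{1/2}$. This proves the upper bound.

For the lower bound, we use \eqref{strict} with $\eta=0$. Start the diffusion at $z\in\Db\cap B_r(p)$ with $\rho>0$. Let $\varsigma$ be the minimum of $\tau$, $1$ and the exit time from $B_{2r}(p)$. Apply Dynkin's formula to $\Psi_-$ up to the minimum of $\varsigma$ and the first time at which $\rho\le\delta$. We have $|\Psi_-|\lesssim\delta^{1/2}$ on $\{\rho\le\delta\}$. We also have $\Psi_-=0$ on $S$, which contains $Z_\tau$ by Lemma~\ref{lem-char}. Letting $\delta\to0$ gives
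\begin{align*}
\Psi_-(z)\lesssim\PP_z(\varsigma<\tau).
\end{align*}
On $\{\varsigma<\tau\}$, either $\varsigma=1$ or $|Z_\varsigma-z|\ge r$. Since $\E_z|Z_\varsigma-z|^2\lesssim\E_z\varsigma$, it follows that
\begin{align*}
\Psi_-(z)\lesssim\E_z\varsigma\le e^cw(z).
\end{align*}
Where $y\ge0$, we have $\Psi_-\ge\psi\gtrsim\rho^{1/2}$ by positivity and homogeneity. This proves the lower bound.
\end{proof}

\subsection{Global regularity}
Let $Z,Z'$ start at $z,z'\in\Db$ and be driven by the same Brownian motion. Denote their exit times by $\tau,\tau'$, and put $\Delta_t:=|Z_t-Z'_t|$. As $b$ and $\sigma$ are Lipschitz, there is $\Lambda\geq0$, depending only on $\LL$, such that $e^{-\Lambda t}\Delta_t^2$ is a supermartingale. For every stopping time $\varsigma\le\tau\wedge\tau'$, formula \eqref{markov} gives
\begin{align}\label{couple}
|u(z)-u(z')|\lesssim\E\int_0^\varsigma e^{-ct}\Delta_t\dd t+\E\big[e^{-c\varsigma}|u(Z_\varsigma)-u(Z'_\varsigma)|\big].
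\end{align}

\begin{proof}[Proof of Theorem~\ref{thm-glob}]
\ref{gl1} The function $w$ is upper semicontinuous and vanishes on the compact set $S$. By \eqref{reduce}, there is a bounded modulus of continuity $\omega$ such that $|u(q)-u(q')|\le\omega(|q-q'|)$ for $q\in S$ and $q'\in\Db$. Take $\varsigma=\tau\wedge\tau'$ in \eqref{couple}. By Lemma~\ref{lem-char}, the last term is at most $\E[e^{-c\varsigma}\omega(\Delta_\varsigma)]$. As $z'\to z$, we have $\Delta\to0$ in probability, uniformly on bounded time intervals. Since $\Delta$ is bounded up to time $\varsigma$ and $c>0$, both terms tend to zero.

\ref{gl2} Put $\theta:=\frac1{2k+4}$. We first claim that
\begin{align}\label{wS}
w\lesssim\dist(\cdot,S)^\theta\quad\text{on }\Db.
\end{align}
Near a point of $\Sigma_3$, Lemma~\ref{lem-bar} applies to $d-Kd^2$ with $K$ large. Near a totally characteristic point of $\Sigma_2$, it applies to a multiple of $d$, by \eqref{char}. In both cases $w\lesssim d\lesssim\dist(\cdot,S)$. Near a transversal transition we have $d+y_+\lesssim\dist(\cdot,S)$, and Theorem~\ref{thm-opt} applies. Compactness gives \eqref{wS}. In particular, $u$ is continuous by part~\ref{gl1}, and
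\begin{align}\label{term}
|u(q)-u(q')|\lesssim|q-q'|^\theta\qquad\text{for }q\in S,\ q'\in\Db.
\end{align}

We next choose $\varsigma$ so that
\begin{align}\label{good}
|u(Z_\varsigma)-u(Z'_\varsigma)|\lesssim\Delta_\varsigma^\theta\ \text{ on }\{\varsigma<\infty\},\qquad
e^{(\Lambda-2c)t}\,\PP(\varsigma>t)\lesssim e^{-t}.
\end{align}
If $2c\ge\Lambda+1$, then $\varsigma=\tau\wedge\tau'$ has these properties, by \eqref{term}.

Suppose instead that $c-\LL$ is hypoelliptic near $\Db$. Let $q\in\Db\setminus S$, and let $B$ be a small ball around $q$ whose closure is disjoint from $S$. A path started in $\Db$ leaves $\Db$ through $S$, so its exit times from $\Db$ and from $\Db\cup\overline B$ coincide. By \eqref{reduce} and Lemma~\ref{lem-dist}, the restriction of $u$ to $\Db\cap B$ extends to a distributional solution of $(c-\LL)u=F$ in $B$. This extension equals a smooth function almost everywhere, and $u$ is continuous. Hence $u$ is smooth on $\Db\cap B$.

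Let $V:=\{\dist(\cdot,S)<r\}$. By what we have just shown, \eqref{term} also holds for $q$ in the compact set $\Db\setminus V$, with a constant depending on $r$. Let $\varsigma$ be the minimum of $\tau$, $\tau'$ and the exit time of $Z$ from $V$. Then the first property in \eqref{good} holds. For $q\in\Db\cap V$, estimate \eqref{wS} gives
\begin{align*}
\PP_q(\tau>1)\le e^cw(q)\le Cr^\theta.
\end{align*}
The Markov property yields $\PP(\varsigma>j)\le(Cr^\theta)^j$ for integers $j\ge1$. Fixing $r$ small, we obtain $\PP(\varsigma>t)\lesssim e^{-(\Lambda+1)t}$, which gives the second property.

In both cases we also have $\E[e^{(\Lambda-2c)\varsigma};\,\varsigma<\infty]\lesssim1$. The Cauchy--Schwarz inequality and the supermartingale property give
\begin{align*}
\E\int_0^\varsigma e^{-ct}\Delta_t\dd t&\le\Delta_0\int_0^\infty\big(e^{(\Lambda-2c)t}\,\PP(\varsigma>t)\big)^{1/2}\dd t\lesssim\Delta_0,\\
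\E\big[e^{-c\varsigma}\Delta_\varsigma;\,\varsigma<\infty\big]&\le\Delta_0\,\E\big[e^{(\Lambda-2c)\varsigma};\,\varsigma<\infty\big]^{1/2}\lesssim\Delta_0.
\end{align*}
By Jensen's inequality, the last term of \eqref{couple} is then $O(\Delta_0^\theta)$. Hence $u\in C^\theta(\Db)$.

Finally, let $p$ be a transition of degree $k$. The hypersurface $\{y=0\}$ meets $\partial D$ transversally at $p$. By Theorem~\ref{thm-opt}, $w(p)=0$ and $w\gtrsim d^\theta$ on this hypersurface in $\Db$, near $p$. No larger exponent is therefore possible.
\end{proof}

\appendix
\section{Distributional solutions}
The following standard fact is included because we apply it to a set without smooth boundary.

\begin{lemma}\label{lem-dist}
Let $E\subset\R^N$ be compact, let $\tau_E:=\inf\{t\ge0:Z_t\notin E\}$, and let $f\in C_c^\infty(\R^N)$. Then
\begin{align*}
v(z):=\E_z\int_0^{\tau_E}e^{-ct}f(Z_t)\dd t
\end{align*}
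satisfies $(c-\LL)v=f$ in the sense of distributions in the interior of $E$.
\end{lemma}

\begin{proof}
Choose $\phi\in C_b^\infty(\R^N)$ with $\phi=0$ on $E$ and $\phi>0$ elsewhere. By the Feynman--Kac formula in the whole space (see \cite{Fr}), the functions
\begin{align*}
v_j(z):=\E_z\int_0^\infty\exp\Big(-ct-j\int_0^t\phi(Z_r)\dd r\Big)f(Z_t)\dd t
\end{align*}
are distributional solutions of $(c+j\phi-\LL)v_j=f$ on $\R^N$. The integral $\int_0^t\phi(Z_r)\dd r$ is positive exactly when $t>\tau_E$. Thus $v_j\to v$ pointwise and boundedly, and we may pass to the limit in the interior of $E$.
\end{proof}

\end{document}
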